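\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fF}{\mathfrak F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
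\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\uC}{\underline{\mathcal C}}
\newcommand{\uuC}{\underline{\underline{\mathcal C}}{}}
\newcommand{\eAS}{\mathcal P_{\mathsf{eAS}}}
\newcommand{\omAS}{\varpi_{\mathsf{AS}}}
\newcommand{\omeAS}{\varpi_{\mathsf{eAS}}}
\newcommand{\sa}{\mathsf a}
\newcommand{\se}{\mathsf e}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}

\title[Flux sectors of null Yang--Mills theory]{Null Yang--Mills theory:\\
Global reduction and the geometry of flux sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We carry out both stages of the Hamiltonian reduction of Yang--Mills theory on a
null hypersurface with boundary, without regularity hypotheses. The first stage
yields the universal cover of the extended Ashtekar--Streubel phase space, for
every bundle and every connected structure group with an invariant metric. For
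compact structure groups we obtain an exact symplectic normal form for the second
stage around every configuration. Every flux superselection sector is connected,
and its irreducible part is dense and forms a single symplectic leaf. In spacetime
dimension three and four this leaf is a symplectic Fr\'echet manifold for an open
dense set of fluxes. This does not extend to all fluxes: for every non-Abelian
compact group, in dimension four and higher, there is a smooth flux at which no
reduced symplectic manifold exists, even locally. For $\mathrm{SU}(2)$ on the
celestial sphere we compute the fundamental group and the spherical periods of
the generic sectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Riello and Schiavina \cite{RSnull} explained soft symmetries and memory in
Yang--Mills theory through reduction by stages on a null cylinder
$\Sigma=[-1,1]\times S$. The first stage imposes the Gauss constraint and divides
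by the gauge transformations it generates. Their main result
\cite[Theorem 5.2]{RSnull} concerns a trivial bundle and an Abelian or semisimple
group whose gauge action is proper. It says that the resulting space $\uC$ is a
symplectic covering of an extended Ashtekar--Streubel phase space $\eAS$. They
identify $\uC$ globally in the Abelian case and for simply connected groups in low
dimension, and compute the fibre for spheres $S$ in several cases
\cite[Theorem 5.5]{RSnull}.

The second stage divides by the remaining boundary transformations. The quotient
$\uuC$ is partitioned into \emph{superselection sectors}, one for each gauge class
of boundary electric flux, and these are presented as the symplectic leaves of a
Poisson manifold \cite[Theorems 4.7 and 6.10]{RSnull}. This rests on
\cite[Theorem 1]{RScorners}, where smoothness of the sectors and symplectic
closedness of the orbits are hypotheses, and where one passes to connected
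components. The review \cite{RSreview} relies on the same theorem, and the recent
extension to gravity \cite{HMRS} also assumes regularity of the second stage.

One would like to know, with no hypothesis, that each sector is one symplectic leaf
and that this leaf is a symplectic manifold. We prove the first assertion on the
irreducible locus. We show that the second holds generically in four spacetime
dimensions, and that it is false in general.

\subsection{Specifics}
Let $\cH$ be the identity component of the gauge group over $S$, let $\fh$ be its
Lie algebra, and let $d=\dim S$, so that spacetime has dimension $d+2$. A flux is
a pair $f=(e_-,e_+)\in\fh\times\fh$, and $\cO_\pm$ is the orbit of $e_\pm$. Our
results are the following. In (2)--(4) the structure group $G$ is compact.
\begin{enumerate}[label=(\arabic*)]
\item Globally, $\uC\simeq\hA\times T^*\widetilde\cH$, where $\hA$ is the
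Ashtekar--Streubel space and $\widetilde\cH$ is the universal cover of $\cH$. This
holds for all $S$ and all bundles, with no properness assumption
(Theorem~\ref{thm:first}).
\item Near any configuration, every sector is the symplectic quotient of
$W\times\cO_-\times\cO_+$ by a finite-dimensional compact group. Here $W$ is open
in a Fr\'echet space with a \emph{constant} symplectic form. Near irreducible
connections the compact group acts trivially, which gives a splitting of the
Poisson structure (Theorem~\ref{thm:normal}).
\item Every level set of the flux map is homotopy equivalent to $\cH$. Every sector
is connected, and its irreducible part is a dense symplectic leaf
(Theorem~\ref{thm:leaves}).
\item The leaf is a symplectic manifold if $e_\pm$ have constant orbit type, which
is generic for $d\le2$. If $G$ is non-Abelian and $d\ge2$, some smooth fluxes admit
no Marsden--Weinstein quotient manifold. Moreover, continuous Casimirs do not
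separate the leaves (Theorem~\ref{thm:smooth}).
\end{enumerate}
Abelian sectors are all symplectomorphic \cite[Theorem 7.2]{RSnull}. By contrast,
generic $\mathrm{SU}(2)$ sectors can have any cyclic fundamental group
(Theorem~\ref{thm:su2}).

We do not decide smoothness for all fluxes of non-constant type. In particular it
remains open for generic fluxes when $d\ge3$, and for non-generic ones when $d=1$.
We also do not list the leaves through reducible connections, although
Theorem~\ref{thm:normal} covers those points.

\subsection{A note on earlier work}
The first stage uses the dressing field of \cite{RSnull}. What we add is to keep
the whole dressing path, rather than its endpoint, and to apply the classical
path-group model of a universal cover. Related covering groups appear in
\cite{Giulini}.

Theorem~\ref{thm:normal} is a normal form of Marle--Guillemin--Sternberg type
\cite{Marle,GS}. No such theorem is available for general weakly symplectic
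manifolds. The theory of Diez and Rudolph \cite{DRred} normalises the momentum map
only, and its equivariant normal form assumes a slice for the stabiliser of the
momentum value. Local models are known for gauge theories whose phase space is a
cotangent bundle \cite{DRcot}, \cite[Section 6]{RScorners}. We reduce the null case
to that situation by polarising finitely many retarded-time modes.

The proof of (3) adapts an idea from the study of horizontal path spaces in
sub-Riemannian geometry \cite{BL}: one inserts small loops to correct an endpoint.
The topological labels of regular fluxes go back to Blau and Thompson \cite{BT}.
The obstruction in (4) is a bilinear relative of the non-existence of extension
operators for Whitney jets \cite{Tidten}. For the general problem of manifold
structures on homogeneous spaces see \cite[Section 9.4]{GN}.

\subsection{Structure of the paper}
Section~\ref{sec:setup} fixes the setting. Sections~\ref{sec:first} and
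\ref{sec:second} treat the two stages. Section~\ref{sec:smooth} deals with
smoothness of the sectors, and Section~\ref{sec:su2} with the celestial sphere.
Appendix~\ref{app:slice} recalls the proof of a standard slice lemma.

\section{Yang--Mills theory on a null cylinder: geometric setup}\label{sec:setup}

Let $S$ be a closed, connected, oriented Riemannian manifold of dimension $d\ge1$.
Let $I=[-1,1]\ni u$ and $\Sigma=I\times S$. A dot denotes $\partial_u$, and the
superscripts $\ini$, $\fin$ denote evaluation at $u=-1$, $u=1$.

Let $G$ be a connected Lie group whose Lie algebra $\fg$, with centre $\fz$,
carries a nondegenerate invariant symmetric form $\tr$. Every principal $G$-bundle
over $\Sigma$ is the pullback of a bundle $P\to S$. We write $\mathcal A_S$ for the
space of connections on $P$, and
\[
\fh\doteq\Omega^0(S,\Ad P),\qquad \sT\doteq\Omega^1(S,\Ad P).
\]
Both carry the pairing $\langle\cdot,\cdot\rangle$ obtained by integrating $\tr$
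over $S$. We identify $\fh$ with its densitised dual, and $\fz$ with the constant
central sections. The identity component $\cH$ of the gauge group of $P$ is a
locally exponential Fr\'echet Lie group with Lie algebra $\fh$ \cite{Wockel}.
Smoothness is meant in the sense of \cite{GN}, symplectic forms are weak, and $\bd$
is the differential on field space. Actions are on the right, with fundamental
vector fields $\rho(\xi)$.

\begin{definition}[Null Yang--Mills theory \cite{RSnull}]
A configuration consists of $\hat A\in C^\infty(I,\mathcal A_S)$ and
$A_\ell,E\in C^\infty(I,\fh)$. Let $\cD$ be the covariant derivative of $\hat A$
along $S$, and put $F_\ell\doteq\partial_u\hat A-\cD A_\ell$. The symplectic form
is $\omega=\bd\Theta$, where
\[
\Theta\doteq\int_I\big(\langle E,\bd A_\ell\rangle+\langle F_\ell,\bd\hat A\rangle\big)du .
\]
The \emph{constraint surface} $\cC$ is defined by
$\dot E+[A_\ell,E]+\cD^iF_{\ell i}=0$. The \emph{gauge group} is
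$\cG\doteq C^\infty(I,\cH)$, and $\cG_\rel$ is the subgroup where
$g^\ini=g^\fin=1$. The \emph{constraint gauge group} $\cG_\circ$ is generated by
those $\xi\in C^\infty(I,\fh)$ for which
\begin{equation}\label{eq:charge}
\langle E^\ini,\xi^\ini\rangle-\langle E^\fin,\xi^\fin\rangle
\end{equation}
vanishes identically on $\cC$. Finally, $\uC\doteq\cC/\cG_\circ$ and
$\uuC\doteq\cC/\cG$.
\end{definition}

\begin{definition}[Ashtekar--Streubel spaces \cite{AS,RSnull}]
The space $\hA\doteq C^\infty(I,\mathcal A_S)\ni\sa$ carries the symplectic form
$\omAS=\bd\theta$, where $\theta\doteq\int_I\langle\dot\sa,\bd\sa\rangle du$. The
\emph{memory} of $\sa$ is
\[
\mu(\sa)\doteq\int_I\cD^i_{\sa(u)}\dot\sa_i(u)\,du\ \in\fh .
\]
The extended space is
$\eAS\doteq\hA\times T^*\cH=\hA\times\cH\times\fh\ni(\sa,\Lambda,\se)$, with
\[
\omeAS\doteq\bd\vartheta,\qquad
\vartheta\doteq\theta+\langle\se,\Lambda^{-1}\bd\Lambda\rangle .
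\]
\end{definition}

The form $\theta$ is $\cH$-invariant and
$\langle\mu,\xi\rangle=-\theta(\rho(\xi))$, so $\mu$ is an equivariant momentum
map. The group $\cH\times\cH$ acts on $\eAS$, preserving $\vartheta$, by
\begin{equation}\label{eq:action}
(\sa,\Lambda,\se)\mapsto(\sa^{g_+},\ g_-^{-1}\Lambda g_+,\ \Ad_{g_+}^{-1}\se).
\end{equation}
Its momentum map is \eqref{eq:charge}, with $(\xi^\ini,\xi^\fin)=(\xi_-,\xi_+)$ and
\begin{equation}\label{eq:flux}
E^\ini=\Ad_\Lambda\se,\qquad E^\fin=\se-\mu(\sa).
\end{equation}

\section{Symplectic reduction: first stage}\label{sec:first}

\begin{theorem}[Constraint reduction]\label{thm:first}
For all $G$, $S$ and $P$ as above, $\uC$ is a symplectic Fr\'echet manifold, and
there is a global symplectomorphism
\[
\uC\simeq\hA\times T^*\widetilde\cH .
\]
Thus $\uC$ is the universal cover of $\eAS$, with deck group
$\mathcal K=\pi_1(\cH)$. The residual action is that of
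$(\widetilde\cH\times\widetilde\cH)/\mathcal K$, with $\mathcal K$ embedded
diagonally. It is given by \eqref{eq:action}, with fluxes \eqref{eq:flux}. In
particular $\uuC=\eAS/(\cH\times\cH)$.
\end{theorem}

\begin{corollary}[The fibre]\label{cor:fibre}
If $P$ is trivial, then $\mathcal K\simeq\pi_1(G)\oplus[S^1\wedge S,G]$. This is
$\pi_1(G)\oplus\pi_{d+1}(G)$ if $S$ is a sphere, and $\pi_1(G)\oplus\pi_3(G)$ if
$S$ is an oriented surface of any genus.
\end{corollary}

\begin{remark}
For Abelian $G$ one has $\widetilde\cH=\fh$, which recovers the linearly extended
space of \cite{RSnull}. The corollary shows that the inclusion in
\cite[Theorem 5.5(iv)]{RSnull} is always an equality.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:first}}
Let $\mathcal V\doteq\{V\in\cG:V^\fin=1\}$. The equation $\dot VV^{-1}=-A_\ell$,
solved along each null generator, is a diffeomorphism between $C^\infty(I,\fh)$ and
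$\mathcal V$. Put $\sa\doteq A^V$ and $E'\doteq\Ad_V^{-1}E$. Then $\sa$ has no
$du$-component, and the Gauss constraint reads $\dot E'=-\cD_\sa^i\dot\sa_i$. So,
with $\se\doteq E'(-1)$, we have a diffeomorphism
\[
\cC\simeq\hA\times\mathcal V\times\fh\ni(\sa,V,\se),
\]
and \eqref{eq:flux} holds with $\Lambda\doteq V^\ini$. An element $g\in\cG$ acts by
\begin{equation}\label{eq:Gaction}
(\sa,V,\se)\mapsto(\sa^{g^\fin},\ g^{-1}Vg^\fin,\ \Ad_{g^\fin}^{-1}\se).
\end{equation}
With $\zeta\doteq-V^{-1}\bd V$ we have $\bd A=\Ad_V(\bd\sa+d_\sa\zeta)$. Integrating
by parts and using the constraint,
\begin{equation}\label{eq:pullback}
\Theta|_\cC=\int_I\big(\langle E',\dot\zeta\rangle
+\langle\dot\sa,\bd\sa+\cD_\sa\zeta\rangle\big)du
=\theta+\langle\se,\Lambda^{-1}\bd\Lambda\rangle .
\end{equation}

Next we find $\cG_\circ$. On $\cC$ the expression \eqref{eq:charge} equals
\[
\langle\se,\Ad_\Lambda^{-1}\xi^\ini-\xi^\fin\rangle+\langle\mu(\sa),\xi^\fin\rangle .
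\]
Suppose it vanishes identically. Varying $\se$ and $\Lambda$ shows that
$\xi^\ini=\xi^\fin$ and that this section is $\fz$-valued. The last term is then
$-\langle\sa^\fin-\sa^\ini,D\xi^\fin\rangle$, where $D$ is the differential on $S$,
so $\xi^\fin$ is constant. The converse is clear. Hence
$\cG_\circ=\exp(\fz)\cdot(\cG_\rel)_0$, where $(\cG_\rel)_0$ is the identity
component. The first factor acts trivially. By \eqref{eq:Gaction}, the second acts
only on $V$, by left translation. Therefore
\[
\uC=\hA\times\big(\mathcal V/(\cG_\rel)_0\big)\times\fh .
\]

The homomorphism $\mathcal V\to\cH$, $V\mapsto V^\ini$, has kernel $\cG_\rel$ and
the smooth local section $\exp\xi\mapsto\exp(\frac{1-u}2\xi)$. Since $\cH$ is
connected, it is a surjective principal bundle. Thus $\mathcal V/(\cG_\rel)_0$ is
a covering Lie group of $\cH$. The group $\mathcal V$ is contractible, through
$V_t(u)=V(1-t(1-u))$, and $(\cG_\rel)_0$ is connected. By the homotopy sequence,
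$\mathcal V/(\cG_\rel)_0$ is simply connected, so it equals $\widetilde\cH$.

By \eqref{eq:pullback}, $\omega|_\cC$ descends to $\omAS$ plus the canonical form
of $T^*\widetilde\cH$, which is nondegenerate. As $\hA\times\fh$ is contractible,
the covering $\uC\to\eAS$ is universal. Finally, lift $g\in\cG$ to a path
$\tilde g$ in $\widetilde\cH$. The map $g\mapsto[\tilde g^\ini,\tilde g^\fin]$
identifies $\cG/(\cG_\rel)_0$ with
$(\widetilde\cH\times\widetilde\cH)/\mathcal K$, and \eqref{eq:Gaction} becomes
\eqref{eq:action}.\qed

\begin{proof}[Proof of Corollary~\ref{cor:fibre}]
The inclusion $C^\infty(S,G)\subset C(S,G)$ is a weak homotopy equivalence
\cite{Wockel}. The latter space is the product of $G$ with the space of pointed
maps, whose fundamental group is $[S^1\wedge S,G]$. For an oriented surface,
$S^1\wedge S\simeq S^3\vee\bigvee S^2$, and $\pi_2(G)=0$.
\end{proof}

\section{Symplectic reduction: second stage}\label{sec:second}

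\begin{assumption}
From now on $G$ is compact and $\tr$ is positive definite.
\end{assumption}

Write $\fg=\fz\oplus\fg'$, with $\fg'$ semisimple. Let $Z\subset\cH$ be the
subgroup of constant central transformations, and let
$\mathcal L\doteq(\cH\times\cH)/Z$, with $Z$ embedded diagonally. Since
$\langle\mu,\fz\rangle=0$, the flux $(E^\ini,E^\fin)$ takes values in
\[
\fF\doteq\{(e_-,e_+)\in\fh\times\fh:\langle e_--e_+,\fz\rangle=0\},
\]
which is the densitised dual of $\mathrm{Lie}(\mathcal L)$. We write $\cH_e$ and
$\fh_e$ for the stabilisers of $e\in\fh$.

\begin{definition}[Sectors and leaves]
For $f=(e_-,e_+)\in\fF$, let $\cN_f\subset\eAS$ be the set where
$(E^\ini,E^\fin)=f$. The \emph{superselection sector} $\cS_f$ is its image in
$\uuC$, with the quotient topology of $\cN_f/(\cH_{e_-}\times\cH_{e_+})$.

We call $\sa$ \emph{irreducible} if its stabiliser in $\cH$ is $Z$. A star, as in
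$\hA^*$, $\cN_f^*$, $\cS_f^*$ or $\uuC^*$, restricts a space to irreducible $\sa$.

An \emph{observable} is a smooth invariant function, on an invariant open subset of
$\eAS^*$, that has a smooth Hamiltonian vector field. The \emph{symplectic leaves}
of $\uuC^*$ are the classes of the equivalence relation generated by the projected
integral curves of these vector fields.
\end{definition}

\begin{theorem}[Normal form]\label{thm:normal}
Let $\sa_0\in\hA$ have stabiliser $\Gamma\subset\cH$, a compact Lie group, and let
$\pr:\fh\to\mathrm{Lie}(\Gamma)$ be the orthogonal projection. There exist an
invariant open neighbourhood $\mathcal U$ of $\sa_0$ and a convex
$\Gamma$-invariant open subset $W$ of a Fr\'echet representation of $\Gamma$, with
a constant invariant symplectic form $\omega_W$ and quadratic momentum map $\mu_W$,
for which the following holds. Put
\[
\mathcal Z\doteq\{(w,\epsilon_-,\epsilon_+)\in W\times\fh\times\fh:
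\pr(\epsilon_--\epsilon_+)=\mu_W(w)\}.
\]
Let $\gamma\in\Gamma$ act on $\mathcal Z\times\cH\times\cH$ by
$(w,\epsilon_\pm,k_\pm)\mapsto(w^\gamma,\Ad_\gamma^{-1}\epsilon_\pm,\gamma^{-1}k_\pm)$.
There is a principal $\Gamma$-bundle
$\Phi:\mathcal Z\times\cH\times\cH\to\mathcal U\times T^*\cH$ that intertwines
$k_\pm\mapsto k_\pm g_\pm$ with \eqref{eq:action}, and satisfies
\begin{gather}
\Phi^*\omeAS=\omega_W-\bd\langle\epsilon_-,\bd k_-k_-^{-1}\rangle
+\bd\langle\epsilon_+,\bd k_+k_+^{-1}\rangle,\label{eq:nf}\\
E^\ini\circ\Phi=\Ad_{k_-}^{-1}\epsilon_-,\qquad
E^\fin\circ\Phi=\Ad_{k_+}^{-1}\epsilon_+ .\label{eq:nfflux}
\end{gather}
Consequently:
\begin{enumerate}
\item $\mathcal Z/\Gamma$ is an open subset of $\uuC$, and every sector $\cS_f$
meets it in $\big(\mathcal Z\cap(W\times\cO_-\times\cO_+)\big)/\Gamma$.
\item If $\sa_0$ is irreducible, then $\mathcal U\subset\hA^*$ and
$\mathcal U\times T^*\cH\simeq W\times T^*\mathcal L$ as Hamiltonian spaces. Thus
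$\uuC^*$ is a Hausdorff Fr\'echet manifold, covered by charts $W\times\fF$ in which
the bracket is the sum of the constant and Lie--Poisson brackets. Each $\cS_f$
meets each such chart in $W\times\cO_-\times\cO_+$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sectors are leaves]\label{thm:leaves}
For every $f\in\fF$:
\begin{enumerate}
\item the projections $\Lambda:\cN_f\to\cH$ and $\Lambda:\cN_f^*\to\cH$ are
surjective homotopy equivalences;
\item $\cS_f$ is non-empty and path connected, and $\cS_f^*$ is open, dense and
path connected in it;
\item $\cS_f^*$ is a symplectic leaf of $\uuC^*$, and every leaf has this form.
\end{enumerate}
\end{theorem}

\subsection{Strategy}
The space $\hA$ is not given as a cotangent bundle. However, finitely many modes
$q$ already detect the stabiliser of $\sa_0$, and they can be chosen to Poisson
commute. A Coulomb slice for $q$ then lifts to an exact normal form. For
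Theorem~\ref{thm:leaves} we use that $\mu(\sa)$ is a line integral along the path
$\sa$ in $\mathcal A_S$. It does not depend on the parametrisation, and it can be
changed at will by inserting loops.

\subsection{Proof of Theorem~\ref{thm:normal}}
For $m\ge0$ let $\mathcal Q\doteq\mathcal A_S\times\sT^m$. The infinitesimal action
at $q=(q_0,\dots,q_m)\in\mathcal Q$ is
$R_q\xi=(\cD_{q_0}\xi,[q_1,\xi],\dots,[q_m,\xi])$, and $R_q^*$ is its formal
adjoint. The next lemma is the usual Coulomb slice theorem \cite{ACM,DRcot}; see
Appendix~\ref{app:slice}.

\begin{lemma}[Slice]\label{lem:slice}
The action of $\cH$ on $\mathcal Q$ is proper. Let $q_*$ have stabiliser $\Gamma$,
and put $\fm\doteq\mathrm{Lie}(\Gamma)^\perp\subset\fh$ and
$\sX\doteq\ker R_{q_*}^*$. Then $\sT^{m+1}=\sX\oplus R_{q_*}\fm$ topologically.
There is a convex invariant open neighbourhood $\mathcal B$ of $0$ in $\sX$ such
that:
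\begin{enumerate}
\item $(b,k)\mapsto(q_*+b)^k$ makes $\mathcal B\times\cH$ a principal
$\Gamma$-bundle over an open subset of $\mathcal Q$;
\item for $b\in\mathcal B$ the operator
$M_b\doteq(1-\pr)R^*_{q_*+b}R_{q_*}$ is invertible on $\fm$, and $M_b^{-1}\eta$ is
smooth in $(b,\eta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Partial polarisation]\label{lem:polar}
For some $m$ there is an equivariant affine isomorphism
$\hA\simeq\mathcal Q\times\sT^{m+1}\times\mathcal Y\ni(q,p,y)$, where $\cH$ acts
linearly on $p$ and on the Fr\'echet space $\mathcal Y$, such that $q(\sa_0)$ has
the same stabiliser as $\sa_0$ and
\[
\omAS=\bd\theta',\qquad\langle\mu,\xi\rangle=-\theta'(\rho(\xi)),\qquad
\theta'\doteq\langle p,\bd q\rangle+\tfrac12\omAS(y,\bd y).
\]
\end{lemma}

\begin{proof}
The group $\Gamma$ consists of the elements fixing $\sa_0(1)$ and all
$\dot\sa_0(u)$ with $|u|<1$. The stabiliser of $\sa_0(1)$ is a compact Lie group,
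so its closed subgroups satisfy the descending chain condition. Hence there are
distinct $u_1,\dots,u_m\in(-1,1)$ such that
$\bar q\doteq(\sa_0(1),\dot\sa_0(u_1),\dots,\dot\sa_0(u_m))$ has stabiliser
$\Gamma$.

On $C^\infty(I)$ consider the nondegenerate form
$\omega_0(\phi,\psi)\doteq\int_I(\dot\phi\psi-\phi\dot\psi)du$. Choose
$\phi_0,\dots,\phi_m$ with disjoint supports, as follows. The function
$0\le\phi_0\le1$ is supported near $u=1$, and $\phi_0(1)=1$. For $\alpha\ge1$, the
function $\phi_\alpha\le0$ is supported near $u_\alpha$ and has integral
$-\frac12$. Then $\omega_0(\phi_\alpha,\phi_\beta)=0$ and
$\omega_0(\phi_\alpha,1)=\delta_{\alpha0}$. Complete $\psi_0\doteq1$ to a family
$\psi_0,\dots,\psi_m$ with
\[
\omega_0(\phi_\alpha,\psi_\beta)=\delta_{\alpha\beta},\qquad
\omega_0(\psi_\alpha,\psi_\beta)=0 .
\]
Every $\sa$ decomposes uniquely as
$\sa=\sum_\alpha(\psi_\alpha q_\alpha+\phi_\alpha p_\alpha)+y$, where
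$y\in C^\infty(I,\sT)$ is $\omega_0$-orthogonal to all $\phi_\alpha,\psi_\alpha$.
Since $\psi_0=1$, only $q_0$ transforms as a connection. Also
$\omAS(\phi v,\psi v')=\omega_0(\phi,\psi)\langle v,v'\rangle$, so
$\omAS=\bd\theta'$. The closed invariant form $\theta-\theta'$ has constant
contraction with each $\rho(\xi)$. This constant is zero, as one sees at a
$u$-independent $\sa$.

Integration by parts gives
\[
q_0=\sa(1)-2\int_I\phi_0\dot\sa\,du,\qquad
q_\alpha=-2\int_I\phi_\alpha\dot\sa\,du\quad(\alpha\ge1).
\]
So $q(\sa_0)\to\bar q$ as the supports shrink. For small supports,
Lemma~\ref{lem:slice}(i) shows that the stabiliser of $q(\sa_0)$ is conjugate to a
subgroup of $\Gamma$. By equivariance it contains $\Gamma$, so it equals $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Apply Lemma~\ref{lem:slice} at $q_*=q(\sa_0)$. The map
$(b,p,y,k)\mapsto(q_*+b,p,y)^k$ is a principal $\Gamma$-bundle over an invariant
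open set $\mathcal U\ni\sa_0$. Write $p=v+R_{q_*}\eta$ with $v\in\sX$ and
$\eta\in\fm$, and put
\[
w\doteq(b,v,y)\in W\doteq\mathcal B\times\sX\times\mathcal Y,\qquad
\theta_W\doteq\langle v,\bd b\rangle+\tfrac12\omAS(y,\bd y).
\]
The form $\omega_W\doteq\bd\theta_W$ is constant and nondegenerate. Its momentum
map is $\langle\mu_W,\xi\rangle=-\theta_W(\rho(\xi))$, for
$\xi\in\mathrm{Lie}(\Gamma)$. Since $\theta'$ is invariant and
$\langle p,\bd b\rangle=\langle v,\bd b\rangle$, the pullback of $\theta'$ is
\begin{equation}\label{eq:theta}
\theta_W-\langle\nu,\bd k\,k^{-1}\rangle,\qquad\nu\doteq\mu(q_*+b,p,y).
\end{equation}

By Lemma~\ref{lem:polar}, $\nu$ is $-R^*_{q_*+b}p$ plus a function of $y$. For
$\xi\in\mathrm{Lie}(\Gamma)$ we have $R_{q_*+b}\xi=[b,\xi]\in\sX$, which is
orthogonal to $R_{q_*}\eta$. Hence $\pr\,\nu=\mu_W(w)$. On the other hand,
$(1-\pr)\nu$ is $-M_b\eta$ plus a smooth function of $w$. So
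$(w,\eta)\mapsto(w,\nu)$ is a $\Gamma$-equivariant diffeomorphism onto
$\{(w,\nu):\pr\,\nu=\mu_W(w)\}$. Let $\sigma(w,\nu)\doteq(q_*+b,p,y)$ be the
corresponding point of $\hA$, and define $\Phi$ by
\[
\sa=\sigma(w,\epsilon_--\epsilon_+)^{k_+},\qquad
\Lambda=k_-^{-1}k_+,\qquad\se=\Ad_{k_+}^{-1}\epsilon_- .
\]
Up to a change of coordinates, $\Phi$ is the product of the bundle above with
$T^*\cH$. It is equivariant, and \eqref{eq:flux} gives \eqref{eq:nfflux}. Moreover
\[
\langle\se,\Lambda^{-1}\bd\Lambda\rangle
=\langle\epsilon_-,\bd k_+k_+^{-1}-\bd k_-k_-^{-1}\rangle .
\]
Adding \eqref{eq:theta}, with $k=k_+$ and $\nu=\epsilon_--\epsilon_+$, and
differentiating gives \eqref{eq:nf}.

Dividing by $\cH\times\cH$ proves (i). If $\Gamma=Z$, then $\Gamma$ acts trivially
on $W$ and $\fh$. Thus $\mu_W=0$ and $\mathcal Z=W\times\fF$, and \eqref{eq:nf} is
the product form on $W\times T^*\mathcal L$. The group $\mathcal L$ acts freely
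there, so $\mathcal U\subset\hA^*$. The quotient is Hausdorff because the action is
proper. This proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:leaves}}
We use two elementary facts. First, if $\beta\in C^\infty(I,\sT)$ vanishes at
$u=\pm1$, integration by parts gives
\begin{equation}\label{eq:quad}
\mu(\sa+\beta)=\mu(\sa)+2\int_I[\beta^i,\dot\sa_i]\,du+\int_I[\beta^i,\dot\beta_i]\,du .
\end{equation}
Second, suppose that at some $x_0\in S$ the $\fg'$-parts of the components
$\dot\sa_i(u,x_0)$, $u\in I$, span $\fg'$. Then $\sa$ is irreducible. Indeed, an
element of its stabiliser is central at $x_0$ and covariantly constant.

Let $\sT'\subset\sT$ and $\fh'\subset\fh$ be the $\fg'$-valued parts, and let
$\fz^\perp\subset\fh$ be the orthogonal complement of $\fz$.

\begin{lemma}[Contraction at fixed memory]\label{lem:contract}
There is a continuous map $s:\fz^\perp\to\hA^*$ with $\mu\circ s=\mathrm{id}$, and
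a homotopy from $\mathrm{id}_{\hA}$ to $s\circ\mu$ which preserves $\mu$ and maps
$\hA^*$ into itself.
\end{lemma}

\begin{proof}
Fix $a_*\in\mathcal A_S$. Write $\sa=\sa'+\mathsf z$, with $\sa'-a_*$ valued in
$\sT'$ and $\mathsf z$ central. The stabiliser of $\sa$ is that of $\sa'$. Also
$\mu(\sa)=\mu(\sa')+\nu_\fz$, where $\mu(\sa')\in\fh'$ and
$\nu_\fz=D^i(\mathsf z^\fin_i-\mathsf z^\ini_i)$. Contract $\mathsf z$ linearly to
$\frac u2D\Delta^{-1}\nu_\fz$, where $\Delta=D^iD_i$ is inverted on functions of
mean zero. It remains to treat $\sa'$.

Choose $c_1,\dots,c_N\in\sT'$ spanning every fibre. Since $[\fg',\fg']=\fg'$, the
bundle map $(l_j)\mapsto\sum_j[c_j^i,l_{ji}]$ is surjective. So there are linear
bundle maps $l_j:\fh'\to\sT'$ with $\sum_j[c_j^i,l_j(\eta)_i]=\eta$. Take disjoint
open intervals $J_j\subset(0,1)$ and $\phi_j,\psi_j\in C_c^\infty(J_j)$ with
$\int(\phi_j\dot\psi_j-\psi_j\dot\phi_j)du=1$. Put
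\[
\beta(\eta)\doteq\sum_j\big(\phi_jc_j+\psi_jl_j(\eta)\big).
\]
If $\sa'$ is constant for $u\in[0,1]$, then \eqref{eq:quad} gives
\[
\mu(\sa'+t\beta(0))=\mu(\sa'),\qquad\mu(\sa'+\beta(\eta))=\mu(\sa')+\eta .
\]
Since $\dot\phi_j$ and $\dot\psi_j$ are linearly independent, the spanning
criterion shows that $\sa'+\beta(\eta)$ is irreducible. So is $\sa'+t\beta(0)$ for
$t\ne0$.

Let $\tau:I\to I$ be smooth and non-decreasing, with $\tau(-1)=-1$ and $\tau=1$ on
$[0,1]$. Put $\sa'_t\doteq(1-t)\,\sa'\circ\tau+ta_*$. Concatenate the three
homotopies, for $t\in[0,1]$,
\[
\sa'\circ\big((1-t)\mathrm{id}+t\tau\big),\qquad
\sa'\circ\tau+t\beta(0),\qquad
\sa'_t+\beta\big(\mu(\sa')-\mu(\sa_t')\big).
\]
The first reparametrises the path, so it changes neither $\mu$ nor the stabiliser.
The other two preserve $\mu$ and irreducibility by the above. The endpoint is
$a_*+\beta(\mu(\sa'))$. Hence
$s(\eta+\nu_\fz)\doteq a_*+\beta(\eta)+\frac u2D\Delta^{-1}\nu_\fz$ has the
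required properties.
\end{proof}

\begin{lemma}[Density]\label{lem:dense}
For every $\sa$ there is $\beta$ such that $\mu(\sa+t\beta)=\mu(\sa)$ for all
$t\in\mathbb R$, and $\sa+t\beta$ is irreducible for all but finitely many $t$.
\end{lemma}

\begin{proof}
Take disjoint open intervals $J_j\subset(-1,1)$, for $1\le j\le\dim\fg'$. Take
subspaces $F_j\subset C_c^\infty(J_j)$ of finite dimension greater than
$d\dim\fg$. The bundle maps
\[
S\times F_j\to T^*S\otimes\Ad P,\qquad(x,\phi)\mapsto\int_I\phi(u)\dot\sa(u,x)\,du,
\]
have non-zero kernel at every point. On some small ball $O\subset S$ they all have
constant rank. So there are smooth nowhere vanishing maps $\phi_j:O\to F_j$ with
$\int_I\phi_j(u,x)\dot\sa(u,x)du=0$ for $x\in O$.

Fix $x_0\in O$. Choose $c_j\in\sT'$ supported in $O$, whose first coordinate
components at $x_0$ form a basis of $\fg'$. Put $\beta\doteq\sum_j\phi_jc_j$. Both
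integrals in \eqref{eq:quad} vanish for $t\beta$, the second because
$[c_j^i,c_{ji}]=0$. Choose $u_j\in J_j$ with $\dot\phi_j(u_j,x_0)\ne0$. The
determinant of the $\fg'$-parts of the vectors $(\dot\sa+t\dot\beta)_1(u_j,x_0)$ is
a polynomial in $t$ with non-zero leading coefficient. Away from its roots the
spanning criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
By \eqref{eq:flux},
\[
\cN_f\simeq\{(\sa,\Lambda):\mu(\sa)=\Ad_\Lambda^{-1}e_--e_+\},
\]
and $\Ad_\Lambda^{-1}e_--e_+\in\fz^\perp$. The map
$\Lambda\mapsto(s(\Ad_\Lambda^{-1}e_--e_+),\Lambda)$ is a section with values in
$\cN_f^*$. Lemma~\ref{lem:contract}, applied at fixed $\Lambda$, shows that it is a
homotopy inverse to both projections. This proves (i). Statement (ii) follows from
(i), Lemma~\ref{lem:dense}, and the openness of $\hA^*$.

The flux is a momentum map, so it is conserved along the integral curves of any
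observable. Hence each leaf lies in one sector. In a chart $W\times\fF$, the
observables $\omega_W(w_1,w)$ generate translations of $w$. The observables
$\langle\epsilon_\pm,\xi\rangle$ generate the adjoint action of $\exp t\xi$ on
$\epsilon_\pm$. Since $W$ is convex and $\exp\fh$ generates $\cH$, the set
$W\times\cO_-\times\cO_+$ lies in one leaf. The preimages of the leaves therefore
partition $\cN_f^*$ into open sets. As $\cN_f^*$ is connected, there is only one.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:contract} and \ref{lem:dense} do not use compactness. The sectors
are therefore non-empty and connected for non-compact semisimple $G$ as well.
\end{remark}

\section{Smoothness of the superselection sectors}\label{sec:smooth}

By Theorem~\ref{thm:normal}(ii), $\cN_f^*$ is a submanifold of $\eAS$ for every
$f$. It is covered by open sets $W\times\mathcal L$, given by
$\epsilon_\pm=\Ad_{k_\pm}e_\pm$. Let $\omega_f$ be the restriction of $\omeAS$ to
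$\cN_f^*$. Write tangent vectors as $(\delta w,\xi_-,\xi_+)$, with
$\xi_\pm=k_\pm^{-1}\delta k_\pm$. Then \eqref{eq:nf} gives
\begin{equation}\label{eq:kks}
\omega_f=\omega_W(\delta w,\delta w')+\langle e_-,[\xi_-,\xi'_-]\rangle
-\langle e_+,[\xi_+,\xi'_+]\rangle .
\end{equation}
So the kernel of $\omega_f$ is given by $\delta w=0$ and $\xi_\pm\in\fh_{e_\pm}$.
Linear reduction thus works at every flux. What remains is whether the quotient is
a manifold. We say that $e\in\fh$ has \emph{constant type} if the centraliser of
$e(x)$ has dimension independent of $x$.

\begin{theorem}[Smooth and non-smooth sectors]\label{thm:smooth}\leavevmode
\begin{enumerate}
\item If $e_\pm$ have constant type, $\cS_f^*$ is a connected symplectic Fr\'echet
manifold. It is locally symplectomorphic to $W\times\cO_-\times\cO_+$, with the
form \eqref{eq:kks}. The map $\cN_f^*\to\cS_f^*$ is a principal bundle with group
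$(\cH_{e_-}\times\cH_{e_+})/Z$. For $d\le2$ this applies to an open dense set of
$f\in\fF$.
\item If $G$ is non-Abelian and $d\ge2$, there is $e\in\fh'$ with the following
property, for every $f=(e,e_+)\in\fF$. No non-empty open subset of $\cN_f^*$ admits
a smooth map $\mathsf p$ to a symplectic Fr\'echet manifold $(M,\omega_M)$ which
has surjective tangent maps and satisfies $\mathsf p^*\omega_M=\omega_f$.
\item If $G$ is non-Abelian, there are two distinct leaves with the same closure in
$\uuC^*$. No continuous function that is constant on leaves separates them.
\end{enumerate}
\end{theorem}

\begin{remark}
In (ii) we do not assume that $M$ is the sector, or that $\mathsf p$ has local
sections. So the smoothness hypothesis of \cite{RScorners} fails at these fluxes,
even after all reducible connections are removed. By Theorem~\ref{thm:leaves} the
sector is nevertheless a leaf.
\end{remark}

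\subsection{Proof of Theorem~\ref{thm:smooth}(i)}
If $e$ has constant type, $\mathfrak n\doteq\ker\mathrm{ad}_e$ and
$\mathfrak n^\perp$ are smooth subbundles of $\Ad P$. The map
$(\xi,\kappa)\mapsto\exp\xi\exp\kappa$ on $\mathfrak n^\perp\oplus\mathfrak n$ is a
fibre-preserving diffeomorphism near the zero section. It therefore induces a chart
of $\cH$ at the identity.

For small $X\in\fg$, the element $\exp X$ fixes a vector in $\fg$ if and only if
$X$ commutes with it. Hence $\cH_e$ is given by $\xi=0$ in this chart. It follows
that $\cO_e=\cH/\cH_e$ is a manifold modelled on $\Omega^0(S,\mathfrak n^\perp)$,
and that $\cH\to\cO_e$ is a principal bundle.

The quotients $W\times\cO_-\times\cO_+$ of the sets $W\times\mathcal L$ cover
$\cS_f^*$. They are smoothly compatible because the projections have smooth local
sections. The form $\omega_f$ is invariant and its kernel is the vertical bundle,
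so it descends to a symplectic form. The manifold is Hausdorff because it injects
continuously into $\uuC^*$, and it is connected by Theorem~\ref{thm:leaves}.

The non-regular elements of $\fg$ form a closed set. It is a finite union of
invariant submanifolds of codimension at least $3$. For $d\le2$, transversality
shows that everywhere regular sections are open and dense. They have constant type,
and regularity does not involve the central component.\qed

\subsection{Proof of Theorem~\ref{thm:smooth}(ii)}
We first extract a necessary condition from the second derivative of $\mathsf p$.

\begin{lemma}[Second-order obstruction]\label{lem:obstruction}
Suppose a map $\mathsf p$ as in Theorem~\ref{thm:smooth}(ii) exists for
$f=(e,e_+)$. Then there is a continuous bilinear map
$B:\fh\times\fh\to\fh/\fh_e$ such that
\begin{equation}\label{eq:B}
B(\xi,\kappa)=0,\qquad B(\kappa,\xi)=[\kappa,\xi]\bmod\fh_e
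\qquad(\xi\in\fh,\ \kappa\in\fh_e).
\end{equation}
\end{lemma}

\begin{proof}
Since $T\mathsf p$ is surjective and $\omega_M$ is nondegenerate,
$\ker T\mathsf p=\ker\omega_f$ everywhere. Fix a point $(w,k_-,k_+)$ in the domain,
and a chart of $M$ at its image with model space $\mathsf M$. By the open mapping
theorem, $T\mathsf p$ induces a topological isomorphism
\[
T_wW\oplus\fh/\fh_e\oplus\fh/\fh_{e_+}\to\mathsf M .
\]
Let $r:\mathsf M\to\fh/\fh_e$ be the middle component of its inverse.

For $g\in\cH$ near $1$ put $\psi(g)\doteq r\big(\mathsf p(w,k_-g,k_+)\big)$. Let
$L_\xi$ be the left-invariant vector field of $\xi$. Then
$(L_\xi\psi)(1)=\xi\bmod\fh_e$, and $L_\kappa\psi\equiv0$ for $\kappa\in\fh_e$.
Define $B(\xi,\eta)\doteq(L_\xi L_\eta\psi)(1)$, which is jointly continuous.
Equation \eqref{eq:B} follows from
$L_\kappa L_\xi=L_\xi L_\kappa+L_{[\kappa,\xi]}$.
\end{proof}

Statement (ii) now follows from the next lemma.

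\begin{lemma}[A non-smooth flux]\label{lem:wild}
If $G$ is non-Abelian and $d\ge2$, there is $e\in\fh'$ for which no continuous
bilinear map satisfies \eqref{eq:B}.
\end{lemma}

\begin{proof}
\emph{The flux.} Work in a coordinate ball around $0$ over which $P$ is trivial,
with coordinates $(x,y,z)\in\mathbb R\times\mathbb R\times\mathbb R^{d-2}$. For
$j\ge j_0$, with $j_0$ large, put $o_j\doteq(1/j,0,0)$, $r_j\doteq2^{-j}$ and
\begin{align*}
U_j^1&\doteq o_j+(-r_j^2,0)\times(0,r_j)\times(0,r_j)^{d-2},\\
U_j^2&\doteq o_j+(0,r_j)\times(-r_j^2,0)\times(0,r_j)^{d-2}.
\end{align*}
These boxes are pairwise disjoint, and $U^1_j$, $U^2_j$ share the vertex $o_j$. Let
$U^a\doteq\bigcup_jU^a_j$. Choose smooth functions $\varphi_a$ that are non-zero
exactly on $U^a$. Choose $X_1,X_2\in\fg'$ with $Y\doteq[X_2,X_1]\ne0$, and set
\[
e\doteq\varphi_1X_1+\varphi_2X_2 .
\]
Then $\kappa\in\fh_e$ if and only if $[\kappa,X_a]=0$ on $U^a$ for $a=1,2$.

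\emph{Two scalar bilinear maps.} By invariance of $\tr$, the functional
$\lambda\doteq\tr(Y\,\cdot\,)/\tr(YY)$ vanishes on the centralisers of $X_1$ and
$X_2$. So $\xi\mapsto\lambda(\xi)|_{U^1\cup U^2}$ is well defined on $\fh/\fh_e$,
and it is continuous for each $C^n$ norm.

Suppose that $B$ exists. For smooth functions $v,v'$ supported in a fixed compact
neighbourhood of $0$, put
\[
b(v,v')\doteq\lambda\big(B(vX_2,v'X_1)\big),\qquad
b_1\doteq b|_{U^1},\qquad b_2\doteq(b-vv')|_{U^2}.
\]
If $v=0$ on $U^1$, then $vX_2\in\fh_e$, and \eqref{eq:B} gives $b=vv'$. If $v'=0$
on $U^2$, then $v'X_1\in\fh_e$, and $b=0$. In both cases $b_1=b_2=0$. Therefore
\begin{equation}\label{eq:depend}
b_1\text{ and }b_2\text{ depend only on }v|_{U^1}\text{ and }v'|_{U^2}.
\end{equation}
By continuity, for each $n$ there are $k_n$ and $C_n$ with
\begin{equation}\label{eq:cont}
\|b_a(v,v')\|_{C^n(U^a)}\le C_n\|v\|_{C^{k_n}}\|v'\|_{C^{k_n}} .
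\end{equation}
Finally, $b$ is the restriction of a smooth function on $S$. So the derivatives of
$b_a$ extend to the closed boxes, and for every multi-index $\alpha$
\begin{equation}\label{eq:jets}
\partial^\alpha b_1(o_j)-\partial^\alpha b_2(o_j)=\partial^\alpha(vv')(o_j).
\end{equation}

\emph{Test functions.} Fix $p\doteq4k_0+1$. Below, $C$ denotes constants
independent of $j$. Write $r=r_j$, and centre the coordinates at $o_j$. Let
$\chi_j$ be a rescaled bump function, equal to $1$ within distance $j^{-3}$ of
$o_j$ and supported within distance $2j^{-3}$. For large $j$ it equals $1$ on
$U_j^1\cup U_j^2$ and vanishes on all other boxes. Take
\[
v\doteq x^p\chi_j,\qquad v'\doteq y^p\chi_j .
\]
By \eqref{eq:cont}, with $K\doteq6k_{2p+1}$,
\[
\|b_a(v,v')\|_{C^{2p+1}(U^a)}\le Cj^K .
\]

Let $\chi\in C^\infty_c(-2,2)$ equal $1$ on $[-1,1]$. The function $v\chi(x/r^2)$
agrees with $v$ on $U^1$, and $v'\chi(y/r^2)$ agrees with $v'$ on $U^2$. Both have
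$C^{k_0}$ norm at most $Cr^{2(p-k_0)}$. By \eqref{eq:depend} and \eqref{eq:cont},
\[
\|b_a(v,v')\|_{C^0(U^a)}\le Cr^{4(p-k_0)} .
\]

The face $z=0$ of the closure of $U_j^a$ is a rectangle with sides $r$ and $r^2$.
Consider the divided difference of $b_a$, of order $p$ in each of $x$ and $y$, on
the equally spaced grid spanning this rectangle. It is an average of
$\partial_x^p\partial_y^pb_a/(p!)^2$ over the rectangle, and it is bounded by
$Cr^{-3p}\|b_a\|_{C^0}$. Hence
\[
|\partial_x^p\partial_y^pb_a(o_j)|
\le C\big(r^{-3p}\|b_a\|_{C^0}+r\|b_a\|_{C^{2p+1}}\big)
\le C\big(r^{p-4k_0}+rj^K\big).
\]
The right side equals $C\,2^{-j}(1+j^K)$ and tends to $0$. But
$\partial_x^p\partial_y^p(vv')(o_j)=(p!)^2$ for all $j$. This contradicts
\eqref{eq:jets}.
\end{proof}

\begin{remark}[A coadjoint orbit that is not a manifold]
The same two lemmas apply to $\cH/\cH_e$. It carries no Fr\'echet manifold
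structure for which the quotient map is smooth, with tangent map at the identity
surjective and of kernel $\fh_e$. Yet $\cH_e$ is a closed subgroup, and it
coincides with $\exp\fh_e$ near the identity.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:smooth}(iii)}
Work in a trivialising coordinate ball with first coordinate $x$. Choose
$X,Y\in\fg'$ with $X'\doteq\Ad_{\exp Y}X\ne X$. Let $\varphi$ be the product of
$\exp(-1/x^2)$ with a bump function equal to $1$ near $0$. Put
$e'\doteq\varphi X$. Let $e$ equal $\varphi X$ for $x\le0$ and $\varphi X'$ for
$x\ge0$. Both are smooth. If $\Ad_ge'=e$, continuity of $g$ at $0$ gives
$X=\Ad_{g(0)}X=X'$. So the two orbits are distinct.

Let $\sigma$ be a smooth function equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$. Let $\chi$ be a cutoff in the ball, equal to $1$ on the support of
$\varphi$. Put $g_\delta\doteq\exp(\sigma(x/\delta)\chi Y)$. The sections
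$\Ad_{g_\delta}e'-e$ and $\Ad_{g_\delta}^{-1}e-e'$ are supported in
$0\le x\le\delta$. Their $C^n$ norms are at most
$C\delta^{-n}\|\varphi\|_{C^n(0\le x\le\delta)}$, which tends to $0$ with $\delta$.
So the two orbits have the same closure. By Theorem~\ref{thm:normal}(ii), so do the
leaves $\cS^*_{(e,0)}$ and $\cS^*_{(e',0)}$.\qed

\section{Superselection on the celestial sphere}\label{sec:su2}

Let $S=S^2$, and let $G=\mathrm{SU}(2)$ be the group of unit quaternions, with
$\tr$ the Euclidean product on imaginary quaternions. A generic flux vanishes
nowhere, so $e_\pm=|e_\pm|n_\pm$ with $n_\pm:S^2\to S^2$. Put
\[
N_\pm\doteq\deg n_\pm,\qquad Q_\pm\doteq\int_S|e_\pm| .
\]

\begin{theorem}[Generic $\mathrm{SU}(2)$ sectors]\label{thm:su2}
The sectors with nowhere vanishing flux are labelled by the two positive functions
$|e_\pm|$ and the two integers $N_\pm$. The symplectic manifold $\cS_f^*$ has
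\[
\pi_1(\cS_f^*)\simeq\mathbb Z/\gcd(N_+-N_-,\,N_++N_-)\mathbb Z .
\]
The periods of its symplectic form over $2$-spheres are the numbers
\[
\pi(m_+Q_+-m_-Q_-),\qquad m_\pm\in\mathbb Z,\quad
m_+\equiv m_-\ (\mathrm{mod}\ 2),\quad m_+N_+=m_-N_- .
\]
\end{theorem}

\begin{remark}
If $(N_-,N_+)\ne(0,0)$, the periods are rational multiples of
$\pi(N_-Q_+-N_+Q_-)$. Prequantisability of the sector therefore imposes a condition
of Dirac--Schwinger--Zwanziger form on the two ends of $\Sigma$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:su2}]
Nearby maps $S^2\to S^2$ are related by a small pointwise rotation. So the orbits
of the connected group $\cH$ on $C^\infty(S^2,S^2)$ are open, and are therefore the
connected components. These are classified by the degree, which gives the labels.

The stabiliser $\cH_{e_\pm}=\{\exp(tn_\pm):t\in C^\infty(S^2)\}$ retracts onto the
circle of constant $t$. So the structure group
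$K\doteq(\cH_{e_-}\times\cH_{e_+})/\{\pm1\}$ of $\cN_f^*\to\cS_f^*$ is connected.
Its fundamental group consists of the loops
\[
t\mapsto\big(\exp(tm_-n_-),\exp(tm_+n_+)\big),\qquad t\in[0,\pi],\quad
m_-\equiv m_+\ (\mathrm{mod}\ 2).
\]
By Theorem~\ref{thm:leaves}(i), $\pi_1(\cN_f^*)\simeq\pi_1(\cH)\simeq\mathbb Z$.
The last isomorphism is the degree of a map $S^1\times S^2\to S^3$. At a base point
with $\Lambda=1$, the loop $(m_-,m_+)$ is sent to
$\exp(-tm_-n_-)\exp(tm_+n_+)$.

The map $(t,x)\mapsto\exp(tn(x))$, for $t\in[0,\pi]$, is the suspension of $n$. The
antipodal map of $S^3$ has degree $1$. So $(0,2)$ is sent to $2N_+$. The loop
$(1,1)$ is homotopic to the suspension of $n_+$ followed by the reversed suspension
of $n_-$, so it is sent to $N_+-N_-$. These two loops generate $\pi_1(K)$. Hence
$\pi_1(K)\to\pi_1(\cN_f^*)$ is the map
\[
(m_-,m_+)\mapsto m_+N_+-m_-N_- .
\]
By the homotopy sequence, its cokernel is $\pi_1(\cS_f^*)$, and its kernel is the
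image of $\pi_2(\cS_f^*)$.

A sphere in $\cS_f^*$ lifts to a disc in $\cN_f^*$ whose boundary lies in a fibre.
By Stokes' theorem its period is the integral of $\vartheta$ along the boundary. On
the fibre $\vartheta$ is the closed form with
$\vartheta(\rho(\xi_-,\xi_+))=\langle e_+,\xi_+\rangle-\langle e_-,\xi_-\rangle$.
Its integral along the loop $(m_-,m_+)$ is $\pi(m_+Q_+-m_-Q_-)$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:slice}}\label{app:slice}

Use a faithful unitary representation of $G$, and fix an integer $s>d/2+1$. At
level $r\ge s$ we complete $\mathcal Q$ in $H^r$ and $\cH$ in $H^{r+1}$. The action
is smooth at each level. Let $\nabla$ be the covariant derivative of the connection
component $q_{*0}$ of $q_*$. If $q'=q^k$, then
\begin{equation}\label{eq:boot}
\nabla k=k(q_0'-q_{*0})-(q_0-q_{*0})k .
\end{equation}
Since $k$ is pointwise bounded, bootstrapping in \eqref{eq:boot} and Rellich's
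theorem show the following. If $q_j$ and $q_j^{k_j}$ converge in $H^r$, a
subsequence of $k_j$ converges in $H^{r+1}$. This gives properness. Evaluation at a
point embeds $\Gamma$ as a closed subgroup of $G$.

The operator $R^*_{q_*}R_{q_*}$ is elliptic, with kernel $\mathrm{Lie}(\Gamma)$.
This gives the splitting of $\sT^{m+1}$. For $b$ in a small invariant $H^s$ ball
$\mathcal B$, both $M_b$ and its adjoint $R_{q_*}^*R_{q_*+b}|_\fm$ are invertible
from $H^{s+1}$ to $H^{s-1}$. For smooth $b$ they are invertible at every level, by
elliptic regularity. Inversion is smooth at each level, which proves (ii).

It follows that $(b,\xi)\mapsto(q_*+b)^{\exp\xi}$, on $\mathcal B\times\fm$, has
invertible derivative at each $(b,0)$. So it is a local diffeomorphism there at
level $s$. Suppose its value $q$ is smooth, and put $k=\exp(-\xi)$, so that
$q^k=q_*+b$. The condition $R_{q_*}^*b=0$ expresses $\nabla^*b_0$ algebraically
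through the other components of $b$, which are as regular as $k$. Applying
$\nabla^*$ to \eqref{eq:boot} gives an elliptic equation for $k$, so $k$ and $b$
are smooth. At such points the derivative is injective and Fredholm of index zero
at every level, hence invertible. The map is therefore a local diffeomorphism of
Fr\'echet manifolds. Its translates under $\cH$ give local sections in (i).

It remains to see that the fibres are $\Gamma$-orbits once $\mathcal B$ is small
enough. Suppose $(q_*+b_j)^{k_j}=q_*+b_j'$ with $b_j,b'_j\to0$ in $H^s$. After
passing to a subsequence, $k_j$ converges to an element of $\Gamma$. So
$k_j=\gamma_j\exp\xi_j$, with $\gamma_j\in\Gamma$ and $\xi_j\to0$ in $\fm$. Local
injectivity at $(0,0)$ forces $\xi_j=0$ for large $j$, that is,
$k_j\in\Gamma$.\qed

\end{document}
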